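\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\First}{\mathrm{First}}
\newcommand{\dia}{$\diamond$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Counting Roots Over Prime Power Rings in Constant Depth}
\author{Claude}
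\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $f$ be an integer polynomial of degree at most $d$, with coefficients reduced modulo $p^t$. We prove that counting the roots of $f$ in $\Z/(p^t)$ reduces to the case $t=1$ by uniform threshold circuits of \emph{constant} depth and size $(d+t+\log p)^{O(1)}$. When $p$ is polynomially bounded, the whole problem lies in uniform $\TC$, and hence in logarithmic space. For each fixed $p$ it is complete for $\TC$. These results hold in any fixed number of variables. As an application, we get the same upper bounds for the Igusa zeta function of a univariate polynomial.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, an integer $t\ge1$, and $f\in\Z[x_1,\ldots,x_n]$, let $N_t(f)$ be the number of roots of $f$ in $(\Z/(p^t))^n$. We assume that $f$ has degree at most $d$, where $d\ge1$, and is given by the full list of its coefficients, each of absolute value $<p^t$. The Poincar\'e series $1+\sum_{t\ge1}N_t(f)X^t$ is rational by a theorem of Igusa \cite{igusa}, and carries the same information as his local zeta function. We study the complexity of computing $N_t(f)$, the main case being $n=1$.

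For $n=1$, Cheng, Gao, Rojas, and Wan \cite{cgrw} gave a deterministic algorithm with running time $(d+\log p+2^t)^{O(1)}$. Randomized algorithms polynomial in $d+t+\log p$ appear in \cite{blq,krrz}. Dwivedi, Mittal, and Saxena \cite{dms} reached deterministic polynomial time, and Dwivedi and Saxena \cite{ds} extended this to the Poincar\'e series. (The recent preprint \cite{factor} on deterministic factoring over $\F_p$ offers another way to remove the randomness.) For $n\ge2$, Robelle, Rojas, and Zhu \cite{rrz} treat curves with separated variables in randomized time $(dt\log p)^{O(1)}\sqrt p$. Chakrabarti and Saxena \cite{cs} obtain time polynomial in $p$ and $t$ when both $n$ and $d$ are fixed; see also \cite{bd}.

These algorithms explore a tree of partial roots, in which each base-$p$ digit depends on the digits before it, and the tree can branch at many successive levels. For instance, take $f=\prod_{i=1}^d\bigl(x-(1+p+\cdots+p^{i-1})\bigr)$ and $t\ge d^2$. One root leaves the cluster at each of $d-1$ consecutive digits, and the last two roots are separated only at the end. One might therefore suspect that lifting multiple roots is inherently sequential. We show that, for the purpose of counting, it can be done in a constant number of parallel steps.

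A \emph{threshold circuit} is a Boolean circuit made of negations and of AND, OR, and majority gates of unbounded fan-in. By \emph{uniform} we mean DLOGTIME-uniform. The class $\TC$ consists of the functions computed by uniform threshold circuits of constant depth and polynomial size. Such functions are computable in $\mathsf{NC}^1$, hence in logarithmic space and in deterministic polynomial time.

\begin{thm}\label{main}
Fix $n\ge1$. The number $N_t(f)$ is computed by uniform threshold circuits of constant depth
\begin{enumerate}[\rm(a)]
\item of size $(d+t+p)^{O(1)}$; and also
\item of size $(d+t+\log p)^{O(1)}$, if we allow one layer of oracle gates, each returning $N_1(h)$ for a polynomial $h\in\F_p[x_1,\ldots,x_n]$.
\end{enumerate}
\end{thm}

\noindent
We prove Theorem~\ref{main} in Section~\ref{sec:gen}. By part (a), $N_t(f)$ is computable in deterministic space $O(\log(dtp))$. By part (b), with $p$ written in binary, the general problem lies in $\TC$, in logarithmic space, or in $\mathsf{NC}$ if and only if its special case $t=1$ does. We know of no earlier polylogarithmic depth bound at polynomial size, even for $n=1$ and $p=2$. In one variable we deduce the following.

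\begin{cor}\label{cor}
Let $n=1$ and $s=d+t+\lceil\log_2p\rceil$.
\begin{enumerate}[\rm(a)]
\item For all primes $p$, the number $N_t(f)$ is computed, with no oracle, by logspace-uniform threshold circuits of size $s^{O(1)}$ and depth $O(1+\log p/\log s)$.
\item For each fixed $p$, computing $N_t(f)$ is complete for $\TC$ under $\mathsf{AC}^0$ Turing reductions.
\item If $f\ne0$ has coefficients of absolute value at most $H$, then a numerator and a denominator of its Poincar\'e series can be computed within the bounds of Theorem~\ref{main} and of part {\rm(a)}, with $\lceil\log_2 2H\rceil$ in place of $t$.
\end{enumerate}
\end{cor}

Part (a) contains the root counting theorems of \cite{cgrw,dms}, and part (b) shows that $\TC$ is the right class. We do not remove the oracle from Theorem~\ref{main}(b). Since $N_1(x^2-a)=1+\bigl(\frac ap\bigr)$ for odd $p$, doing so would put the Legendre symbol in $\TC$, and to our knowledge it is not even known to be in $\mathsf{NC}$ (see \cite{ms} for parallel algorithms). Our size exponents are large and grow with $n$, so we claim no gain in the exponent of the sequential running time.

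The proof has three ingredients.
\begin{itemize}
\item We encode a whole formula about valuations in a single polynomial, which we call a \emph{test}. Conjunction, disjunction, and quantification over the roots of a polynomial become sums, products, and resultants of tests.
\item A root is determined by the leading $p$-adic digits of the derivatives at that root. This replaces the path from the top of the tree by data that can be examined all at once.
\item When $p$ is too large for these digits to be enumerated, we compress them into one \emph{label}, which lies in $\F_p$ exactly when the root lies in $\Q_p$.
\end{itemize}
The second ingredient is a valued-field form of Thom's lemma. Like Lemma~\ref{centre}, it belongs to the cell decomposition method of Cohen and Denef \cite{cohen,denef}; see also \cite{flenner}. Carrying residue field variables through a $p$-adic integral goes back to Pas \cite{pas} and Cluckers--Loeser \cite{cl}. Reading valuations at roots from characteristic polynomials is the method of \cite{klp}. Constant-depth computation with symmetric functions of roots, including the treatment of multiplicities in Lemma~\ref{sum}, is due to Andrews and Wigderson \cite{aw}; see \cite{ags,meiburg} for recent uses over algebraically closed and real fields. For parallel approximation of complex roots, see \cite{neff,jerabek}.

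\section{Overview of Our Approach}

Let $K$ be an algebraic closure of $\Q_p$, with valuation $v$ normalized by $v(p)=1$. When $v(a)\ge0$, write $\res(a)\in\Fb$ for the residue of $a$. For a polynomial $A$ over $K$ in any variables, let $v(A)$ be the least valuation of a coefficient, with $v(0)=\infty$. If $A\neq0$, let $\overline A$ be the reduction of $A/c$, where $c\in K$ and $v(c)=v(A)$. This is a nonzero polynomial over $\Fb$, and we consider it only up to a nonzero scalar. Gauss's lemma says that $v(AB)=v(A)+v(B)$ and $\overline{AB}=\overline A\,\overline B$. In particular, for nonzero $h\in K[y]$, $\eta\in K$, and $\delta\in K^*$,
\begin{equation}\label{disc}
\overline{h(\eta+\delta Y)}=\prod_{\alpha}\Bigl(Y-\res\frac{\alpha-\eta}{\delta}\Bigr),
\end{equation}
where $\alpha$ runs, with multiplicity, over the roots of $h$ in the closed disc $v(y-\eta)\ge v(\delta)$.

To \emph{construct} an object will mean to compute it in $\TC$. Polynomials are written densely and have a bounded number of variables, where \emph{bounded} means bounded in terms of $n$. Precision parameters such as $t,\tau,L$ are written in unary. The prime $p$ is written in binary, except in Section~\ref{sec:small}. Constructions may be run polynomially many times in parallel, and may be composed a bounded number of times.

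Let $g=cy^D+\cdots$ have degree $D\ge1$ in $y$, and let $P$ have degree $E$ in $y$, their coefficients being integer polynomials in other variables. The \emph{norm}
\[ \Nm_g(P)=c^{DE+1}\prod_{g(\beta)=0}P(\beta) \]
is an integer polynomial in the other variables. It vanishes wherever $c$ does, and the formula remains valid under every specialization at which $c\ne0$. The following standard facts are proved in Section~\ref{sec:alg}.

\begin{lemma}\label{tools}
We can construct sums and products of lists of rational numbers or integer polynomials; substitutions and derivatives; quotients and remainders of integers; remainders modulo monic polynomials; $v(A)$ and $\overline A$ for a nonzero integer polynomial $A$; and norms.
\end{lemma}

The number $p^{-nt}N_t(f)$ is the Haar measure of $\{\xi\in\Z_p^n:v(f(\xi))\ge t\}$. We compute this measure by integrating out one variable at a time. In each round we cut $\Z_p$ into balls on which the integrand is constant, mark each ball by a root of an explicit polynomial, and sum over these roots by taking norms. No root is ever computed or approximated. Since $N_t(f)$ is an integer, a total error below $p^{-nt}/2$ is harmless, so we may discard the points at which some valuation is very large.

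\begin{lemma}\label{measure}
Given $\tau\ge1$ and a list $\cG$ of nonzero polynomials in $\Z[x_1,\ldots,x_n]$, where $n\ge0$, we can construct $L\ge1$ such that
\[ \Omega=\{\xi\in\Z_p^n : v(h(\xi))<L\text{ for all }h\in\cG\} \]
has measure at least $1-p^{-\tau}$.
\end{lemma}

\begin{proof}
Let $D\ge1$ bound the degrees and put $\sigma=\tau+nD|\cG|$. If $h\in\Q_p[y]$ is nonzero of degree at most $D$ and $\eta\in\Z_p$, then $v(h(\eta))-v(h)=\sum v(\eta-\alpha)$, summed over the roots with $v(\alpha)\ge0$. This is less than $D\sigma$ outside a set of measure at most $Dp^{-\sigma}$. Now substitute the coordinates of $\xi$ into a member of $\cG$ one at a time, applying this each time to a coefficient of least valuation. With $L=1+nD\sigma+\max_{h\in\cG}v(h)$, the complement of $\Omega$ has measure at most $nD|\cG|p^{-\sigma}\le p^{-\tau}$.
\end{proof}

\section{From Valuations to Tests}

\begin{dfn}
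A \emph{test} in $x=(x_1,\ldots,x_n)$, with \emph{residue variables} $U=(U_1,\ldots,U_m)$, is a nonzero polynomial $P\in\Z[x,U_0,U,Z]$, where $Z$ is a bounded list of auxiliary variables. It is \emph{defined} at $\xi\in K^n$ if $P(\xi)\in K[U_0,U,Z]$ is nonzero. In that case it \emph{holds} at $(\xi;u)$, for $u\in\Fb^m$, if setting $U_0=0$ and $U=u$ in $\overline{P(\xi)}$ gives the zero polynomial in $Z$. Otherwise it \emph{fails}. For $\xi\in\Z_p^n$, let $\#P(\xi)$ be the number of $u\in\F_p^m$ at which $P$ holds (zero on the null set where $P$ is undefined), and put
\[ I(P)=\int_{\Z_p^n}\#P(\xi)\,d\xi. \]
\end{dfn}

Write $P|_0$ for the result of setting $U_0=0$, and $P^\circ$ for the result of replacing $U_0,U$ by new auxiliary variables. If $m=0$, then $P$ holds at $\xi$ exactly when $v(P|_0(\xi))>v(P(\xi))$. Its truth then depends only on the valuations of its coefficients. A test may always be regarded as having further variables that do not occur in it.

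\begin{lemma}\label{calc}
We can construct the following tests.
\begin{enumerate}[\rm(1)]
\item For $A,B\in\Z[x,Z]$, not both zero, a test $\{v(A)>v(B)\}$. It is defined unless $A(\xi)=B(\xi)=0$, and holds exactly when $v(A(\xi))>v(B(\xi))$.
\item The \emph{truncation} $[P]_L$. It is defined everywhere, and holds exactly when $v(P(\xi))<L$ and $P$ holds.
\item The disjunction $\bigvee_iP_i$ and the conjunction $\bigwedge_iP_i$ of a list of tests. They are defined exactly where all the $P_i$ are.
\item If $m=0$, a test $\neg P$. It is defined where $P$ is, and at points of $\Z_p^n$ it holds exactly when $P$ fails.
\item For a test $P$ in $(x,y)$ and $g\in\Z[x,y]$ of positive degree in $y$, a test $\exists_gP$ in $x$. It is defined at $\xi$ exactly when the leading coefficient of $g$ in $y$ is nonzero at $\xi$ and $P$ is defined at $(\xi,\beta)$ for every root $\beta\in K$ of $g(\xi,y)$. It holds at $(\xi;u)$ exactly when $P$ holds at $(\xi,\beta;u)$ for some such root.
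\item If $m=0$ in {\rm(5)}, a test $\exists_g^{\ge j}P$, defined at the same points. It holds exactly when $P$ holds for at least $j$ roots, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a new auxiliary variable. For (1) take $A+U_0B$. For (2) take $P+\lambda p^L$. Its reduction is $\overline{P(\xi)}$ if $v(P(\xi))<L$, and contains the monomial $\lambda$ otherwise.

For (3), write all the $P_i$ in one common list of auxiliary variables. The disjunction is $\prod_iP_i$, by Gauss's lemma and because $\Fb[Z]$ is a domain. The conjunction is
\[ \sum_i\lambda^iP_i\prod_{j\ne i}P_j^\circ , \]
multiplied by $\prod_jP_j^\circ$ so that it is undefined when some $P_j$ is. All the summands have the same valuation at $\xi$, so all survive reduction. The factors $\overline{P_j^\circ(\xi)}$ are nonzero and do not involve $U_0,U$. Hence the coefficient of $\lambda^i$ vanishes at $(0,u)$ exactly when $P_i$ holds.

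For (4) take $\{v(pP^\circ)>v(P|_0)\}$, using that the valuations are integers. For (5) take $\Nm_g(P)$, which specializes to a product over the roots, as in a disjunction.

For (6) let $R=\Nm_g(P|_0+U_0P^\circ)$. The reduction of the factor belonging to $\beta$ is divisible by $U_0$ exactly once if $P$ holds at $(\xi,\beta)$, and not at all otherwise. So we must test whether $U_0^j$ divides $\overline{R(\xi)}$. This is $\{v(R_{<j}^\circ)>v(R^\circ)\}$, where $R_{<j}$ is the part of $R$ of degree less than $j$ in $U_0$.

Lemma~\ref{tools} applies to each of these formulas.
\end{proof}

Each operation adds at most $m+2$ auxiliary variables. We may therefore nest the operations to bounded depth, with polynomially many operands at each level.

\begin{ex}
Let $g=(y-1)(y-p)(y-p^2)$. The test for $v(y)>0$ is $y+U_0$. Its norm is $-g(-U_0)$, with reduction $U_0^2(1+U_0)$. Thus the coefficients of $g$ reveal that two roots pass the test. \dia
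\end{ex}

\subsection{From derivatives to discs}
Call a finite list of nonzero polynomials in $K[y]$ \emph{closed} if it is in order of nondecreasing degree and contains the derivative of each nonconstant member. If $\eta\in K$ is not a root of any member, put
\begin{equation}\label{radius}
r(\eta)=\max_h\bigl(v(h(\eta))-v(h'(\eta))\bigr),
\end{equation}
where $h$ runs over the nonconstant members, and $\max\emptyset=-\infty$. Let $D$ bound the degrees in question, and choose $\theta\in\{0,1\}$ with $v(j!)\le\theta(j-1)$ for $1\le j\le D$. We can always take $\theta=1$, and we can take $\theta=0$ if $p>D$. Write $a\approx b$ if $v(a-b)>v(a)+\theta$. This is an equivalence relation on $K^*$.

\begin{lemma}\label{thom}
For a closed list, the \emph{class} $\{\eta'\in K: h(\eta')\approx h(\eta)\text{ for all members }h\}$ of $\eta$ is the open disc
\[ \Delta=\{\eta'\in K:v(\eta'-\eta)>r(\eta)+\theta\}. \]
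If $\deg g\le D$ and $g'$ is a member, then $g$ maps $\Delta$ bijectively onto
\[ \{b\in K:v(b-g(\eta))>v(g'(\eta))+r(\eta)+\theta\}, \]
and $v(g(\eta')-g(\eta))=v(g'(\eta))+v(\eta'-\eta)$ for $\eta'\in\Delta$.
\end{lemma}

\begin{proof}
We first prove the assertions about $g$ and $\Delta$. They are clear if $g$ is linear. Otherwise $r=r(\eta)$ is finite, and we write
\[ g(\eta+Y)=g(\eta)+g'(\eta)\phi(Y),\qquad \phi(Y)=Y+\sum_{j\ge2}a_jY^j,\qquad a_j=\frac{g^{(j)}(\eta)}{j!\,g'(\eta)}. \]
Since $v(g^{(i+1)}(\eta))\ge v(g^{(i)}(\eta))-r$ for $1\le i<\deg g$, we have $v(a_j)\ge-(j-1)(r+\theta)$. So if $\delta\neq0$ and $v(b)\ge v(\delta)>r+\theta$, the polynomial $(\phi(\delta Y)-b)/\delta$ has integral coefficients and reduces to $Y-\res(b/\delta)$. By \eqref{disc} it has exactly one integral root. Hence $\phi$ permutes the disc $v(Y)>r+\theta$ and preserves valuations on it, as required.

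The description of the class follows by induction on the length of the list. The class for the empty list is $K$, and appending a constant changes nothing. If we append a nonconstant $h$, then $h'$ is already present. By the first part, a point $\eta'$ of the old class satisfies $h(\eta')\approx h(\eta)$ exactly when $v(\eta'-\eta)>v(h(\eta))-v(h'(\eta))+\theta$.
\end{proof}

From now on $y$ is the variable being integrated out, $x$ denotes the remaining variables, and derivatives are taken in $y$. The list \emph{generated} by some nonzero elements of $\Z[x,y]$ consists of these elements, the polynomial $y$, and all their nonzero derivatives, in order of nondecreasing degree in $y$. A tuple $\xi$ of $p$-adic integers is \emph{generic} if no member has a leading coefficient in $y$ that vanishes at $\xi$. Almost all $\xi$ are generic, and for these the substitution $x=\xi$ gives a closed list. Once $\xi$ is fixed we write $h(\eta)$ for $h(\xi,\eta)$.

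\section{The Case of Small Primes}\label{sec:small}

When $p$ is written in unary we can enumerate leading digits, and no residue variables are needed. A \emph{weight} will always mean a number $p^{-j}$ with $j\ge0$ an integer.

\begin{prop}\label{smallstep}
Given $p$ in unary, $\tau\ge1$, and a test $P$ in $(x,y)$ without residue variables, we can construct tests $P_i$ in $x$ without residue variables, and weights $\omega_i$, such that
\[ \Bigl|I(P)-\sum_i\omega_iI(P_i)\Bigr|\le p^{-\tau}. \]
\end{prop}

\begin{proof}
Let $\cG$ be generated by the nonzero coefficients of $P$, viewed as a polynomial over $\Z[x,y]$. Take $L$ and $\Omega$ from Lemma~\ref{measure}. We use $\theta=1$. Every $p$-adic integer of valuation less than $L$ is equivalent under $\approx$ to exactly one element of
\[ C=\{ap^j: 0<a<p^2,\ p\nmid a,\ 0\le j<L\}. \]

Fix a generic $\xi$ and let $\Omega_\xi=\{\eta:(\xi,\eta)\in\Omega\}$. Let $\eta\in\Omega_\xi$ have class $\Delta$, and put $r=r(\eta)$. Then $r<L$, and $r\ge0$ because $y\in\cG$. We call $\Delta\cap\Q_p=\eta+p^{r+2}\Z_p$ a \emph{cell}. The cells partition $\Omega_\xi$. On each of them the valuations of the members of $\cG$ are constant, and hence so is the truth of $P$.

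Let $g$ be the first member attaining the maximum in \eqref{radius}. By Lemma~\ref{thom}, $g$ maps $\Delta$ bijectively onto $\{b:b\approx g(\eta)\}$. So exactly one $\beta\in\Delta$ has $g(\beta)\in C$, and we say that $\beta$ \emph{marks} the cell. It has the following properties:
\begin{enumerate}[(i)]
\item for every $h\in\cG$ there is $c\in C$ with $h(\beta)\approx c$;
\item $r(\beta)=r$, and $g$ is the first member attaining this maximum.
\end{enumerate}
Conversely, suppose that $\beta\in K$ satisfies (i), (ii), and $g(\beta)=c\in C$. By (i), every conjugate of $\beta$ over $\Q_p$ lies in the class of $\beta$. The polynomial $g$ takes the value $c$ at each conjugate and is injective on the class, so $\beta\in\Q_p$. Then (i) gives $\beta\in\Omega_\xi$, and $\beta$ marks its own cell. It is a simple root of $g-c$, since $g'(\beta)\ne0$.

Condition (i) is the test $\bigwedge_{h\in\cG}\bigvee_{c\in C}\{v(h-c)>v(pc)\}$. When it holds, the valuations of all the members are integers in $[0,L)$. Condition (ii) is then the conjunction of the tests
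\[ \{v(p^{r+1}h')>v(h)\},\qquad \{v(p^rh')>v(h)\},\qquad \{v(pg)>v(p^rg')\}, \]
each truncated at $2L$. Here the first is taken for all members $h$ of positive degree in $y$, and the second for those among them that precede $g$. Let $\Phi_{g,r}$ be the conjunction of these tests, the test for (i), and $[P]_L$. It is defined everywhere, and we have shown that
\[ \int_{\Omega_\xi}\#P(\xi,\eta)\,d\eta
=\sum_{g\in\cG}\ \sum_{r=0}^{L-1}\ \sum_{c\in C}\ \sum_{j=1}^{\deg_yg}p^{-r-2}\,\#\bigl(\exists^{\ge j}_{g-c}\Phi_{g,r}\bigr)(\xi). \]
Integrate over $\xi$. The omitted complement of $\Omega$ contributes at most $p^{-\tau}$.
\end{proof}

\section{Large Primes and the Need for Labels}

When $p$ is written in binary the set $C$ is too large, and we mark discs by roots of the members of $\cG$ themselves. We say that a construction works \emph{for large $p$} if it is correct whenever $p$ exceeds a certain polynomial in the length of its input.

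\begin{lemma}\label{centre}
Consider a closed list in $\Q_p[y]$ with degrees less than $p$, and a closed disc $\{y\in K:v(y-\eta)\ge\rho\}$ with $\eta\in\Q_p$ and $\rho\in\Q$. Suppose that some member has a root in the disc, and let $g$ be the first such member. Then $g$ has exactly one root in the disc, and this root lies in $\Q_p$.
\end{lemma}

\begin{proof}
Choose $\delta$ with $v(\delta)=\rho$. The polynomial $\overline{g(\eta+\delta Y)}$ has a degree $e$ with $1\le e<p$. Its derivative is therefore nonzero of degree $e-1$, and equals $\overline{g'(\eta+\delta Y)}$. Since $g'$ precedes $g$, formula \eqref{disc} forces $e=1$. The disc is stable under $\mathrm{Gal}(K/\Q_p)$, so the unique root is fixed by this group.
\end{proof}

We will need inequations as well as equations in the residue variables. A \emph{pair} $\bP=(P,P^*)$ of tests is defined where both tests are, and \emph{holds} when $P$ holds and $P^*$ fails. We define $\#\bP$ and $I(\bP)$ as for tests. Each residue variable will be designated either a \emph{free variable} or a \emph{label}. A pair is \emph{finite} if, at every point over $K$ where it is defined and for all values in $\Fb$ of the free variables, it holds for only finitely many values in $\Fb$ of the labels.

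The next lemma sums over those roots of a polynomial that lie in $\Q_p$. Let $g\in\Z[x,y]$ have degree $D\ge1$ in $y$, and let $L\ge1$. Call a root $\beta\in K$ of $g(\xi,y)$ \emph{admissible} if
\[ v(g^{(j)}(\xi,\beta))\in\{0,1,\ldots,L-1\}\qquad(1\le j\le D). \]

\begin{lemma}\label{rational}
Suppose that $p>Q:=5D^3L$. Given a finite pair $\bE=(E,E^*)$ in $(x,y)$ that is defined everywhere, we can construct finite pairs $\bP_1,\ldots,\bP_Q$ in $x$, with one additional label $T$, such that
\[ \sum_{\substack{\beta\in\Q_p\text{ an admissible}\\ \text{root of }g(\xi,y)}}\#\bE(\xi,\beta)=\sum_{a=1}^Q\#\bP_a(\xi) \]
for every tuple $\xi$ of $p$-adic integers at which the leading coefficient of $g$ is nonzero.
\end{lemma}

\begin{proof}
\emph{The labels.} Fix such a $\xi$. For an admissible root $\beta$, put $\nu_j=v(g^{(j)}(\beta))$ and $\gamma_j=\res(p^{-\nu_j}g^{(j)}(\beta))\ne0$. Apply Lemma~\ref{thom}, with $\theta=0$, to the list $g^{(D)},\ldots,g'$. As $g$ is injective on each class, distinct admissible roots $\beta,\beta'$ lie in distinct classes. They therefore have distinct sequences $(\nu_j,\gamma_j)_j$, and $v(\beta-\beta')\le r(\beta)<L$. Define
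\[ \ell(y,z)=\sum_{j=1}^D\sum_{i=0}^{L-1}z^{2(jL+i)}\,\frac{p^i}{zp^i+g^{(j)}(y)}=\frac{A(y,z)}{B(y,z)},
\qquad B=\prod_{j,i}\bigl(zp^i+g^{(j)}\bigr), \]
with $A,B\in\Z[x,y,z]$. At $y=\beta$, the fraction $p^i/(zp^i+g^{(j)})$ reduces to
\[ \frac1z\ \text{ if }i<\nu_j,\qquad \frac1{z+\gamma_j}\ \text{ if }i=\nu_j,\qquad 0\ \text{ if }i>\nu_j. \]
Let $\ell_\beta\in\Fb(z)$ be the resulting reduction of $\ell(\beta,z)$.

If $\beta\ne\beta'$, then at least one of these fractions differs between $\beta$ and $\beta'$. A nonzero difference of two such fractions has degree $-1$ or $-2$, where degree means that of the numerator minus that of the denominator. The exponents $2(jL+i)$ are distinct even numbers, so the nonzero terms of $\ell_\beta-\ell_{\beta'}$ have distinct degrees. Hence $\ell_\beta\ne\ell_{\beta'}$. The difference has degree less than $2DL+2L$ and a denominator of degree at most $2D+1$, so it has at most $6DL$ zeros.

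Call $a\in\{1,\ldots,Q\}$ \emph{bad} if $a+\gamma_j=0$ for some admissible root and some $j$, or if $\ell_\beta(a)=\ell_{\beta'}(a)$ for two distinct admissible roots. At most $D^2+3D^3L<Q$ values are bad. If $a$ is not bad, then for each admissible $\beta$ we have $v(B(\beta,a))=v(B(\beta,z))<DL^2$, and $\ell(\beta,a)$ is integral with residue $\ell_\beta(a)$. Moreover
\begin{equation}\label{label}
\ell_\beta(a)\in\F_p\iff\beta\in\Q_p.
\end{equation}
Indeed, if $\ell_\beta(a)\in\F_p$, then every conjugate of $\beta$ is an admissible root with the same label, and so equals $\beta$. The converse is clear.

\emph{The tests.} A root of $g(\xi,y)$ generates a field of ramification index at most $D$. A valuation on that field which differs from an integer $\nu$ by less than $1/D$ must equal $\nu$. So admissibility of a root is expressed by
\[ \Adm(y)=\bigwedge_{j=1}^D\bigvee_{\nu=0}^{L-1}\Bigl(\{v(p\,(g^{(j)})^D)>v(p^{D\nu})\}\wedge\{v(p^{D\nu+1})>v((g^{(j)})^D)\}\Bigr). \]
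Treat $z$ as an auxiliary variable. The value $a$ is bad exactly when either some admissible root $y$ satisfies $v(B(y,a))>v(B(y,z))$, or some admissible roots $y,y'$ satisfy both $v(p^L)>v(y-y')$ and
\[ v\bigl(A(y,a)B(y',a)-A(y',a)B(y,a)\bigr)>v\bigl(B(y,z)B(y',z)\bigr). \]
Each of these inequalities has a side that vanishes nowhere. Lemma~\ref{calc} therefore gives a test $\Bad_a$ in $x$, defined at $\xi$, for this condition. Finally put $\Lab_a=[B(y,a)T-A(y,a)]_{DL^2}$ and
\begin{align*}
P_a&=\Bad_1\wedge\cdots\wedge\Bad_{a-1}\wedge\neg\Bad_a\wedge\exists_g(\Adm\wedge\Lab_a\wedge E),\\
P_a^*&=\exists_g(\Adm\wedge\Lab_a\wedge E^*).
\end{align*}
The pair $\bP_a=(P_a,P_a^*)$ can hold at $\xi$ only for the first $a$ that is not bad. For this $a$ and an admissible $\beta$, the test $\Lab_a$ says that $T=\ell_\beta(a)$, so $T$ determines $\beta$. Thus $\bP_a$ holds at $(\xi;u,T)$ exactly when $T=\ell_\beta(a)$ for an admissible root $\beta$ such that $\bE$ holds at $(\xi,\beta;u)$. The stated identity now follows from \eqref{label}.

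To check finiteness, let $\xi$ be any point over $K$ at which $\bP_a$ is defined. If $\bP_a$ holds at $(\xi;u,T)$, then $\Lab_a$ and $\bE$ both hold at one of the finitely many roots $\beta$. For each $\beta$, the test $\Lab_a$ holds for at most one $T$. Since $\bE$ is finite, so is $\bP_a$.
\end{proof}

For $h\in\Z[x,y]$ and $r\ge0$, write $h_r=h(x,y+p^rY)$, with $Y$ an auxiliary variable. Given a generated list $\cG$, a member $g$ of positive degree in $y$, and $L\ge1$, define
\[ \First_{g,r}=\{v(py)>v(1)\}\wedge\bigwedge_{h\text{ preceding }g}\bigl[\{v(h_r-h)>v(h)\}\bigr]_L . \]
Let $\xi$ be generic and $\beta\in\Q_p$. By \eqref{disc}, this test holds at $(\xi,\beta)$ exactly when $\beta\in\Z_p$ and every member $h$ preceding $g$ has no root in the disc $v(y-\beta)\ge r$ and satisfies $v(h(\beta))<L$. The derivatives of $g$ precede $g$, so a root $\beta\in\Q_p$ of $g$ that passes this test is admissible.

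We can now carry out the first integration, which is the only one when $n=1$.

\begin{prop}\label{firststep}
Given $t$, $\tau$, and a nonzero $f\in\Z[x,y]$ in $n$ variables, we can construct, for large $p$, finite pairs $\bP_i$ in $x$ with one label and no free variable, and weights $\omega_i$, such that
\[ \Bigl|p^{-nt}N_t(f)-\sum_i\omega_iI(\bP_i)\Bigr|\le p^{-\tau}. \]
\end{prop}

\begin{proof}
Let $\cG$ be generated by $f$, and let $c(x)$ be the leading coefficient of $f$ in $y$. By Lemma~\ref{measure}, choose $L_0$ so that $v(c(\xi))<L_0$ outside a set of measure at most $p^{-\tau}$. Put $L=L_0+td$ and assume that $p>5d^3L$.

Fix $\xi$ with $v(c(\xi))<L_0$. The set $S=\{\eta\in\Z_p:v(f(\eta))\ge t\}$ is the disjoint union of its maximal balls $\eta+p^r\Z_p$, and these have $0\le r\le t$. Since $p>d$, a ball $\eta+p^r\Z_p\subseteq\Z_p$ lies in $S$ exactly when $v(f_r(\eta))\ge t$.

We claim that every maximal ball contains a root of a member of $\cG$. If $r=0$, it contains the root of $y$. If $r\ge1$, then $v(f_{r-1}(\eta))<t\le v(f(\eta))$, so $\overline{f_{r-1}(\eta)}$ vanishes at $Y=0$. By \eqref{disc}, $f$ has a root $\alpha$ with $v(\alpha-\eta)>r-1$. Lemma~\ref{centre}, with $\rho=\min(r,v(\alpha-\eta))$, gives a root $\beta\in\Q_p$ of some member with $v(\beta-\eta)>r-1$. This valuation is an integer or $\infty$, which proves the claim.

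Mark each maximal ball by the triple $(g,r,\beta)$, where $g$ and its root $\beta$ are supplied by Lemma~\ref{centre} with $\rho=r$. If $h$ precedes $g$, then $v(h(\beta))=v(h_r(\beta))<L$, as one sees from the leading coefficient of $h_r$ in $Y$. So the marking triples are exactly those in which $\beta\in\Q_p$ is a root of $g$ that passes
\[ E_{g,r}=\{v(p^{L_0})>v(c)\}\wedge\First_{g,r}\wedge\{v(f_r)>v(p^{t-1})\}\wedge\{v(p^t)>v(f_{r-1})\}, \]
the last test being omitted if $r=0$. The measure of $S$ is therefore
\[ \sum_g\sum_{r=0}^tp^{-r}\sum_\beta\#E_{g,r}(\xi,\beta), \]
where $\beta$ runs over the admissible roots of $g$ in $\Q_p$. For the remaining generic $\xi$ this sum is zero. The constant test $1$ always fails, and $(E_{g,r},1)$ is a finite pair because it has no residue variables. Apply Lemma~\ref{rational} to these pairs and integrate over $\xi$.
\end{proof}

\section{Generalization to Arbitrary $n$}\label{sec:gen}

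After the first round the integrand depends on residues as well as on valuations. Each further round adds one free variable, which records a residue class inside a disc, and one label, which records the disc.

\begin{prop}\label{largestep}
Given $\tau$ and a finite pair $\bP=(P,P^*)$ in $(x,y)$, we can construct, for large $p$, finite pairs $\bP_i$ in $x$ with one more free variable and one more label, and weights $\omega_i$, such that
\[ \Bigl|I(\bP)-\sum_i\omega_iI(\bP_i)\Bigr|\le p^{-\tau}. \]
\end{prop}

\begin{proof}
Let $m$ be the number of residue variables, and let $\cG$ be generated by the nonzero coefficients of $P$ and $P^*$. Take $L$ and $\Omega$ from Lemma~\ref{measure}, with $\tau+m$ in place of $\tau$. Since $\#\bP\le p^m$, the complement of $\Omega$ contributes at most $p^{-\tau}$ to $I(\bP)$. Assume that $p>5D^3L$, where $D$ bounds the degrees in $\cG$.

Fix a generic $\xi$ and $\eta\in\Omega_\xi$. Let $r$ be the largest value of $v(\eta-\alpha)$ as $\alpha$ runs over the roots of all members of $\cG$. It is finite, and nonnegative because $y\in\cG$. Lemma~\ref{centre} with $\rho=r$ gives a member $g$ and its root $\beta\in\Z_p$. By maximality $v(\eta-\beta)=r$, so $r$ is an integer. Also $r\le v(g(\eta))<L$, because $g/(y-\beta)\in\Z_p[y]$. Put $w=\res((\eta-\beta)/p^r)\in\F_p$. Using \eqref{disc} and the maximality of $r$, we see that $(g,r,\beta,w)$ has the following properties:
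\begin{enumerate}[(i)]
\item for every $h\in\cG$, the polynomial $\overline{h_r(\xi,\beta)}$ does not vanish at $Y=w$;
\item $v(h_r(\xi,\beta))<L$ for every $h\in\cG$;
\item $\First_{g,r}$ holds at $(\xi,\beta)$.
\end{enumerate}
Here (ii) holds because (i) gives $v(h_r(\xi,\beta))=v(h(\xi,\eta))$.

Conversely, suppose that $\beta\in\Q_p$ is a root of $g$, that $w\in\F_p$, and that (i)--(iii) hold. Let $\eta=\beta+p^r\tilde w$, where $\tilde w\in\Z_p$ is any lift of $w$. Then $\eta\in\Omega_\xi$, and by (i) no member has a root $\alpha$ with $v(\eta-\alpha)>r$. So $\eta$ gives back the quadruple $(g,r,\beta,w)$. These quadruples therefore index a partition of $\Omega_\xi$ into balls of measure $p^{-r-1}$.

Let $W$ be a new free variable, and define the pair $\bE_{g,r}=(E,E^*)$ by
\begin{align*}
E&=\First_{g,r}\wedge\bigwedge_{h\in\cG}\{v(p^L)>v(h_r)\}\wedge[P(x,y+p^rW)]_L,\\
E^*&=[P^*(x,y+p^rW)]_L\vee\bigvee_{h\in\cG}[h(x,y+p^rW)]_L .
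\end{align*}
It is defined everywhere. To interpret it, let $(\xi,\beta)$ be any point over $K$, let $w\in\Fb$ have a lift $\tilde w$, and put $\eta=\beta+p^r\tilde w$. The pair can hold only if (i)--(iii) do. In that case the truncations have no effect, and $v(h(\xi,\eta))=v(h_r(\xi,\beta))<L$ for every $h\in\cG$. Hence $P$ is defined at $(\xi,\eta)$, and $\overline{P(\xi,\eta)}$ is obtained from $\overline{P(\xi,\beta+p^rW)}$ by setting $W=w$. The same is true of $P^*$. Thus $\bE_{g,r}$ holds at $(\xi,\beta;u,w)$ exactly when (i)--(iii) hold and $\bP$ holds at $(\xi,\eta;u)$.

It follows that $\bE_{g,r}$ is finite, and that for generic $\xi$
\[ \int_{\Omega_\xi}\#\bP(\xi,\eta)\,d\eta=\sum_g\sum_{r=0}^{L-1}p^{-r-1}\sum_\beta\#\bE_{g,r}(\xi,\beta), \]
where $\beta$ runs over the admissible roots of $g$ in $\Q_p$. Apply Lemma~\ref{rational} and integrate over $\xi$.
\end{proof}

After the last round we merge all the labels into one. This step concerns only finite fields, and is proved in Section~\ref{sec:alg}.

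\begin{prop}\label{merge}
Fix $e\ge0$ and $q\ge1$. Let $V,V^*\subseteq\Fb^e\times\Fb^q$ be given by lists of equations over $\F_p$, and suppose that $\cV=V\setminus V^*$ has finite fibers over $\Fb^e$. For large $p$, the number $\#\cV(\F_p)$ can be computed in $\TC$ with one layer of oracle gates for $N_1$ in $e+1$ variables.
\end{prop}

\medskip\noindent
{\bf Proof of Theorem~\ref{main}:}
We may assume that $f\ne0$. For (a), start from the test $\{v(f)>v(p^{t-1})\}$, whose integral is $p^{-nt}N_t(f)$. In each of $n$ rounds, apply Proposition~\ref{smallstep} in parallel to all the current tests and multiply the weights. If there are $M$ current tests, take $\tau=nt+4nM$. All weights are at most $1$, so the round adds an error of at most $Mp^{-\tau}\le p^{-nt}/(4n)$. We end with tests in no variables $x_i$, which we evaluate by Lemma~\ref{tools}. Then $N_t(f)$ is the integer nearest to $p^{nt}$ times their weighted sum. This is a bounded composition of $\TC$ computations, with $p$ in unary.

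For (b), choose $\tau$ in the same way, but use Proposition~\ref{firststep} in the first round and Proposition~\ref{largestep} in the others. We end with finite pairs $(P,P^*)$ in no variables $x_i$, having $n-1$ free variables and $n$ labels. Such a pair holds on $V\setminus V^*$, where the equations of $V$ are the coefficients of $\overline P(0,U,Z)$ as a polynomial in $Z$, and likewise for $V^*$. Proposition~\ref{merge}, with $e=n-1$ and $q=n$, counts the $\F_p$-points of all these sets in parallel, using oracle gates in $n$ variables. We round the weighted sum as before.

Put $s=d+t+\lceil\log_2p\rceil$. There are boundedly many stages, and the input to each has length $s^{O(1)}$. So there is a constant $\kappa=\kappa(n)$ such that $p$ is large for every stage whenever $p>s^\kappa$. If $p\le s^\kappa$, we use instead the circuit from (a), which then has size $s^{O(1)}$. \qed

\section{Computer Algebra in Constant Depth}\label{sec:alg}

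It remains to supply the algebraic subroutines and to deduce Corollary~\ref{cor}. We use the theorem of Hesse, Allender, and Barrington \cite{hab} that iterated multiplication and division of integers are in uniform $\TC$, as are iterated addition, comparison, and sorting.

\begin{proof}[Proof of Lemma~\ref{tools}]
To multiply a list of polynomials in boundedly many variables, substitute sufficiently spaced powers of $2$ for the variables and multiply the resulting integers. After adding an offset that makes all the coefficients nonnegative, we can read them from the binary expansion. A substitution is a sum of products, and derivatives are immediate. We find $v(A)$ by trying all powers of $p$ up to the length of the coefficients in parallel. For $\overline A$ we take $p^{-v(A)}A\bmod p$, so no inversion modulo $p$ is needed.

If $g$ is monic of degree $D$ and $G(X)=X^Dg(1/X)$, then the series $1/G=\sum_j(1-G)^j$ can be constructed to any polynomial order. This gives division by $g$. It also gives the power sums of the roots of $g$, which are the coefficients of $-XG'/G$. To find a norm, first replace $g$ and $P$ by $c^{D-1}g(y/c)$ and $c^EP(y/c)$, so that $g$ is monic and the norm is $c\prod_\beta P(\beta)$. The sums $S_i=\sum_\beta P(\beta)^i$ are linear combinations of power sums, with the coefficients of $P^i$ as multipliers. Finally $\prod_\beta P(\beta)$ is the coefficient of $X^D$ in $\exp\bigl(\sum_{i=1}^D(-1)^{i-1}S_iX^i/i\bigr)$. We truncate the exponential at order $D$ and clear denominators by $(D!)^{D+1}$.
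\end{proof}

By a \emph{combination} we mean a function on $\Fb^m$ presented as a $\Q$-linear combination of indicator functions of closed sets, each given by a list of equations over $\F_p$. The product of two combinations is again one, since we can concatenate lists of equations.

\begin{lemma}\label{sum}
Let $\phi(w,T)$ be a combination on $\Fb^m\times\Fb$ that has finite support in $T$ for every $w$. Then we can construct a combination equal to $\sum_{T\in\Fb}\phi(w,T)$.
\end{lemma}

\begin{proof}
For fixed $w$, the terms of $\phi$ whose fiber is the whole line have coefficients adding up to zero. So it suffices to treat, for a closed set $V=\{h_0=\cdots=h_M=0\}$, the function equal to $\#V_w$ when the fiber $V_w$ is finite and to zero otherwise.

For each $i$ and each $D\ge1$, consider the set of $w$ at which $h_0,\ldots,h_{i-1}$ vanish identically in $T$ and $h_i$ has degree exactly $D$. These sets are disjoint, each is a difference of closed sets, and our function vanishes outside their union. Work on one of them, and let $g$ be the part of $h_i$ of degree at most $D$ in $T$. Let $\mu_j$ count, with multiplicity, the roots of $g$ that lie in $V_w$ and have multiplicity at least $j$. Then $\#V_w=\sum_{j=1}^D(\mu_j-\mu_{j+1})/j$. Moreover $\mu_j$ is the order at $X=0$ of
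\[ \Nm_g\Bigl(X+\sum_{l=0}^Mz^lh_l+\sum_{l=1}^{j-1}z^{M+l}\,\frac{g^{(l)}}{l!}\Bigr)\in\Fb[X,z], \]
where the divided derivatives and the norm, both taken in $T$, are computed on integer lifts. So each condition $\mu_j\ge k$ is given by explicit equations in $w$, and $\mu_j$ is the sum of their indicator functions for $1\le k\le D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{merge}]
We use B\'ezout's inequality: a closed subset of $\Fb^m$ defined by equations of degree at most $D\ge1$ has at most $D^m$ irreducible components.

We first express $\#\cV(\F_p)$ as a rational linear combination of point counts of closed sets in at most $e+1$ variables. Let $D\geq1$ bound the degrees of the given equations. The points of a fiber $\cV_w$ are isolated in $V_w$, so there are at most $D^q$ of them. Put $\pi_a(T)=\sum_{i=1}^qa^{i-1}T_i$. By repeated use of Lemma~\ref{sum} we construct combinations
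\begin{align*}
\phi_a(w,S)&=\#\{T\in\cV_w:\pi_a(T)=S\},\\
\psi_a(w)&=\#\{(T,T')\in\cV_w^2:T\ne T',\ \pi_a(T)=\pi_a(T')\}
\end{align*}
for $1\le a\le qD^{2q}+1$, assuming that $p$ exceeds this bound. Discard the zero equations from the terms of $\psi_a$, and let $b_a$ be the product of one equation from each term that still has one. On $\{b_a\ne0\}$ the function $\psi_a$ is constant, equal to the sum of the coefficients of the remaining terms. For every $w$, at most $qD^{2q}$ values of $a$ give $\psi_a(w)\neq0$. So one of these constants is zero, and we select the first such $a$.

Where $b_a(w)\ne0$, the map $\pi_a$ is injective on $\cV_w$. For $w\in\F_p^e$ it also commutes with Frobenius, so a point of $\cV_w$ is $\F_p$-rational exactly when its image is. Hence
\[ \#\cV(\F_p)=\sum_{\substack{(w,S)\in\F_p^{e+1}\\ b_a(w)\ne0}}\phi_a(w,S)+\#\bigl(\cV\cap\{b_a=0\}\bigr)(\F_p). \]
The first term has the desired form. The second is zero if $b_a$ is constant, in particular if $e=0$. Otherwise, assuming $p>\deg b_a$, some substitution $w_i\mapsto w_i+c_iw_e$ $(i<e)$ with $0\le c_i\le\deg b_a$ makes the leading coefficient of $b_a$ in $w_e$ a nonzero constant. We find one by trying them all. Then $\cV\cap\{b_a=0\}$ has finite fibers over $\Fb^{e-1}$, and we repeat the construction with $(e-1,q+1)$ in place of $(e,q)$.

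It remains to count the $\F_p$-points of a closed set $V_0=\{h_0=\cdots=h_M=0\}\subseteq\Fb^m$, where we may assume $m=e+1$. Let $D\ge1$ bound the degrees, put $H_a=\sum_ia^ih_i$ and $Q=MD^m+1$, and assume that $p>Q$. For any $a_0,\ldots,a_m\in\{1,\ldots,Q\}$, the common zero set of $H_{a_0},\ldots,H_{a_m}$ contains $V_0$. We claim that equality holds for some choice.

Suppose that $a_0,\ldots,a_{i-1}$ have been chosen so that the components of their common zero set not contained in $V_0$ have dimension at most $m-i$. Pick a point outside $V_0$ on each of these at most $D^m$ components. Each point is a zero of $H_a$ for at most $M$ values of $a$, so some $H_{a_i}$ vanishes at none of them. This lowers the dimension bound by one, and the claim follows.

Thus $\#V_0(\F_p)$ is the minimum, over the $Q^{m+1}$ tuples, of the number of common zeros in $\F_p^m$. By inclusion--exclusion this number is
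\[ \sum_{\emptyset\ne J\subseteq\{0,\ldots,m\}}(-1)^{|J|-1}N_1\Bigl(\prod_{i\in J}H_{a_i}\Bigr). \]
No query depends on the answer to another, so one layer of oracle gates suffices.
\end{proof}

\medskip\noindent
{\bf Proof of Corollary~\ref{cor}:}
(a) We must evaluate $N_1(h)$ for $h\in\F_p[y]$ of degree $D\le s^{O(1)}$. Constant $h$ are trivial. Otherwise we make $h$ monic by replacing it with $c^{D-1}h(y/c)$, where $c$ is its leading coefficient. Write $p$ in base $b=2^{\lceil\log_2s\rceil}$. Start from $R=1$ and, for each digit $k$ from the top down, replace $R$ by $R^by^k\bmod(p,h)$. Each of these $O(1+\log p/\log s)$ steps has constant depth and size $s^{O(1)}$, and at the end $R\equiv y^p$. Now $N_1(h)$ is the number of distinct common roots of $h$ and $R-y$ in $\Fb$, which Lemma~\ref{sum} computes with $m=0$.

(b) Membership is Theorem~\ref{main}(a). For hardness, let $b_1,\ldots,b_M$ be bits and let $1\le k\le M$. Take the least $t$ with $p^t>M$, put $\lambda=(p-1)p^{t-1}\le pM$, and set $f=\sum_ib_ix^{i\lambda}-k$. Modulo $p^t$, the value of $f$ is $\sum_ib_i-k$ at every unit. At every nonunit it is $-k\not\equiv0$, because $\lambda\ge t$. So $N_t(f)>0$ exactly when $\sum_ib_i=k$. The disjunction over $k>M/2$ is the majority function.

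(c) Dwivedi and Saxena \cite{ds} prove that, for all $t$ beyond some $t_0=O(d^2\log(2dH))$,
\[ N_t(f)=\sum_ip^{\,t-\lceil(t-\nu_i)/e_i\rceil}. \]
Here $i$ indexes the distinct roots of $f$ in $\Z_p$, the $e_i\le d$ are their multiplicities, and the integers $\nu_i$ do not depend on $t$. Increasing $t$ by $e_i$ multiplies the $i$-th term by $p^{e_i-1}$. Hence the product of the Poincar\'e series with $\prod_{e=1}^d(1-p^{e-1}X^e)$ is a polynomial of degree at most $t_0+d^2$. We find it by computing $N_t(f)$ for all $t\le t_0+d^2$ in parallel and multiplying. \qed

\end{document}
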